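\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\let\epsilon=\varepsilon

\title[Gaps and Chern numbers at irrational flux]
{Semiclassical gaps and Chern numbers in the infinite Chern band model at irrational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the infinite Chern band model of Tan--Devakul in the semiclassical limit $h\to0$ when the Berry flux $\alpha=B/2\pi$ is irrational. If $\alpha$ has bounded partial quotients, we prove that every fixed Bloch band is isolated for all small $h$, and that the total Chern number of the lowest $r$ bands is the integer nearest to $r\alpha$. For almost every $\alpha$ the same holds along a sequence $h\to0$. The proof uses positivity to reduce the model to $2\times2$ transfer matrices, holomorphic on a large disc of quasi-momenta, and then counts the zeros of their entries.
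\end{abstract}
\maketitle

\section{Introduction}

The infinite Chern band model of Tan--Devakul \cite{TaDe24} describes a parent band of uniform Berry curvature $B$, split into Bloch bands by the potential $V_0(\cos x_1+\cos x_2)$. The basic questions are whether these bands are separated and what their Chern numbers are. With $h^{-2}=V_0e^{-B/4}$, the effective Hamiltonian of the model has the rescaled fibers (see \cite{GuZw26,Gu26})
\begin{equation}\label{H}
H(k)=h^2(D_{x_1}-k_1)^2+h^2(D_{x_2}-k_2)^2+\cos\big(x_1+B(D_{x_2}-k_2)\big)+\cos x_2
\end{equation}
on $L^2(\R^2/2\pi\Z^2)$, where $D=\frac1i\partial$. We denote the eigenvalues by $E_1(k)\le E_2(k)\le\cdots$ and put $\alpha:=B/2\pi$. If $E_r(k)$ is simple for all $k$, with spectral projection $\Pi_r(k)$, the Chern number of the $r$th band is
\[
\mathsf c_r:=\frac{i}{2\pi}\int_{[0,1]^2}\tr\big(\Pi_r[\partial_{k_1}\Pi_r,\partial_{k_2}\Pi_r]\big)\,dk .
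\]

The computations in \cite{TaDe24} indicate that the first gap closes only at odd multiples of $\pi$, where $\mathsf c_1$ jumps by one. Guo--Zworski \cite{GuZw26} analyzed this gap for large $h$ and computed Chern numbers for $B\in2\pi\Z$. Guo \cite{Gu26} treated $h\to0$ for $B\in(2\Z+1)\pi$, where $H(k)$ reduces to a matrix Schr\"odinger operator with two wells. He also outlined why the lowest $q$ bands form an exponentially small cluster when $\alpha=p/q$. For irrational $\alpha$ there is no such reduction. He asked for a semiclassical method that works in this case, and whether the first two bands remain separated as $h\to0$.

Our main result answers this for all $\alpha$ with bounded partial quotients, a class that contains every quadratic irrational. It covers each fixed band and determines its topology. We write $\lfloor t\rceil$ for the integer nearest to $t$.

\begin{theo*}
Suppose that $\alpha$ is irrational and has bounded partial quotients. For every $r\ge1$ there is $h_r>0$ such that for $0<h<h_r$,
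\begin{gather}
\max_kE_r(k)<\min_kE_{r+1}(k),\label{gap}\\
\mathsf c_1+\dots+\mathsf c_r=\lfloor r\alpha\rceil .\label{chern}
\end{gather}
Moreover, there are constants $a,C>0$ and real analytic functions $\mathsf D_h$, all independent of $r$, such that for $0<h<h_r$, uniformly in $k$,
\begin{equation}\label{shape}
\begin{gathered}
\mathsf D_h(E_r(k))=2\cos2\pi k_1+2\cos2\pi k_2+\mathcal O(e^{-h^{-a}}),\\
\max_kE_r(k)-\min_kE_r(k)\ge e^{-C/\sqrt h}.
\end{gathered}
\end{equation}
For almost every $\alpha\in\R$ there is a sequence of values of $h$ tending to $0$ along which, for every $r$, \eqref{gap} and \eqref{chern} eventually hold.
\end{theo*}

The Chern numbers thus form a Sturmian sequence. For $\alpha=(\sqrt5-1)/2$ it begins $1,0,1,0,1,1,0,1$. The lower bound in \eqref{shape} shows that, unlike at rational flux, there are no clusters of size $e^{-S/h}$. The operator \eqref{H} is the one in \cite{Gu26}. The opposite helicity, used in \cite{TaDe24,GuZw26}, changes $B$ to $-B$ and reverses the signs of the $\mathsf c_r$.

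In Fourier variables $H(k)$ is the Harper--Hofstadter operator in a weak harmonic trap centered at $k$, a system discussed at rational flux in \cite{POC14}. The theorem says that its lowest bands behave like those of a rational Harper matrix. Indeed, \eqref{shape} is an analogue of the Chambers formula \cite{Ch65}, \eqref{gap} of the gap theorems of van Mouche \cite{vM89} and Choi--Elliott--Yui \cite{CEY90}, and \eqref{chern} of the rule of Thouless--Kohmoto--Nightingale--den Nijs \cite{TKNN82}. A rounding rule for the first band of interaction-driven crystals was proposed by Dong--Patri--Senthil \cite{DPS24}. For the untrapped Harper operator at irrational flux, the opening of all gaps was recently obtained by Borgnia--Faust and by Avila--You--Zhou; see the account in \cite{GJY26}. We do not use these results.

Our zero count replaces the degree argument of \cite{CEY90}, which suggested it. Complexifying the phase follows Herman \cite{He83} and Avila \cite{Av15}. The estimates for positive solutions adapt Moser's logarithmic estimate and the Doeblin--Harris coupling argument. The only deep fact about the Harper operator that we need is that its Lyapunov exponent is continuous and vanishes on the spectrum \cite{BJ02}.

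In Section~\ref{s2} we prove scale-invariant bounds for the Green function of the Harper operator just below its spectrum. They identify a length $N=N(h)\to\infty$, which takes the place of the width of a well. In Section~\ref{s3} we show that the low-energy spectrum is governed by a two-dimensional space of solutions, holomorphic in $k_2$ for $|k_2|<cN$. In Section~\ref{s4} we use the irrationality of $\alpha$ to show that the transfer matrix over half a period has asymptotic exponential type $\pi$ in $k_2$. A closed gap or a violation of \eqref{chern} would produce more real zeros than this type allows.

We do not prove \cite[Conjecture~1]{Gu26}, which asserts the separation of the first two bands for every $h>0$ and every $B\notin(2\Z+1)\pi$. We also leave open whether \eqref{gap} holds for all small $h$ when the partial quotients are unbounded. Their boundedness enters only through Proposition~\ref{apriori}.

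\section{Preliminaries on the Harper operator}\label{s2}

If $\alpha$ has bounded partial quotients, there is an integer $C_\alpha$ such that for all $M\ge1$,
\begin{equation}\label{cover}
\{jB:0\le j\le M\}\ \text{ meets every arc of length $C_\alpha/M$ in }\R/2\pi\Z .
\end{equation}
We assume this until the last step of the paper. Constants $c,C>0$ depend only on $C_\alpha$, unless a subscript indicates otherwise.

\subsection{Reduction to a cylinder}
On $\ell^2=\ell^2(\Z)$ let
\[
(A(x)u)_n:=\big(e_B-2\cos(x+Bn)\big)u_n-u_{n+1}-u_{n-1}.
\]
Its spectrum does not depend on $x\in\R$, and we choose $e_B$ so that $\min\Spec A(x)=0$. For $v=\sum_nv_n(x_1)e^{inx_2}$ put $u_n(x):=(-1)^n(e^{-ik_1x_1}v_n)|_{x_1=x+\pi+Bk_2}$. This transforms $2H(k)+e_B$ into the operator $P(k)$ given by
\[
2h^2\big(D_x^2+(n-k_2)^2\big)+A(x)\qquad\text{on functions with }\cM u=e^{-2\pi ik_1}u .
\]
Here and below
\[
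(\cM u)(x):=u(x+2\pi),\qquad (\cT u)_n(x):=u_{n-1}(x+B).
\]
The map $\cT$ commutes with $\cM$ and takes solutions with parameter $k_2$ to solutions with parameter $k_2+1$. The Bloch identifications $v\mapsto e^{ix_1}v$ and $v\mapsto e^{ix_2}v$ become the identity and $-\cT$.

In the basis $e_{m,n}=e^{i(m-k_1)x}\delta_n$ we have $P(k)=2h^2((m-k_1)^2+(n-k_2)^2)+\mathsf A$, where $\mathsf A=\int^\oplus A(x)\,dx$. This makes sense for $k\in\C^2$. The unitary map $\mathcal Re_{m,n}:=e^{-iBmn}e_{-n,m}$ (Aubry duality) satisfies
\begin{equation}\label{dual}
\mathcal R\mathsf A\mathcal R^*=\mathsf A,\qquad \mathcal RP(k_1,k_2)\mathcal R^*=P(-k_2,k_1).
\end{equation}

\subsection{Green function below the spectrum}
For $\lambda>0$ let $G(x):=(A(x)+\lambda)^{-1}$. Let $f^\pm$ be positive solutions of $(A(x)+\lambda)f=0$ which decay at $\pm\infty$ and have Wronskian $1$. Put $g_n:=f_n^+f_n^-$ and $t_n:=\frac12\log(f_n^-/f_n^+)$. Then
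\begin{equation}\label{green}
G_{ab}=\sqrt{g_ag_b}\,e^{-|t_a-t_b|},\qquad
U_{ab}:=f_a^+f_b^--f_a^-f_b^+=2\sqrt{g_ag_b}\,\sinh(t_b-t_a).
\end{equation}
Since $U_{aa}=0$ and $U_{a,a+1}=1$, the sequence $t_n$ increases, and $U_{ab}(x)$ is a trigonometric polynomial of degree $b-a-1$ for $a<b$. Replacing $x$ by $x+B$ shifts all indices by one.

Let $\tau_M(x):=t_M-t_0$. Its mean over $x$ is $ML(\lambda)$, where $L$ is the Lyapunov exponent. By the Thouless formula $L'(\lambda)$ is the mean of $g_0$, and by \cite{BJ02} we have $L(\lambda)\to0$ as $\lambda\to0$. We set $N:=1/L(\lambda)$.

\begin{prop}\label{apriori}
For small $\lambda$, $G$ extends holomorphically to $|\Imag x|<c/N$, with $\|G\|\le C/\lambda$. There is an integer $M\asymp N$ such that for all $x\in\R$ and $n\in\Z$,
\begin{equation}\label{bounds}
1\le t_{n+M}-t_n\le C,\qquad c\le\lambda\sum_{n\le a<n+M}g_a\le C .
\end{equation}
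\end{prop}

\begin{proof}
1. Let $N_0$ be the least integer with $\min_x\tau_{N_0}\ge1$. It exists because $g_n\le1/\lambda$ gives $2\sinh(t_{n+1}-t_n)\ge\lambda$. Taking means gives $N_0\ge N$.

Call a block $I$ of consecutive integers \emph{short} if $t$ varies by at most $1$ on it. Testing $G$ on $\sqrt g\,1_I$ shows that for short blocks
\begin{equation}\label{short}
e^{-1}\sum_Ig_a\le\|1_IG1_I\|\le1/\lambda .
\end{equation}
Since $|t_a-t_b|\ge|a-b|/N_0-1$, we have
\[
e^{|a-b|/2N_0}G_{ab}\le C\sqrt{g_ag_b}\,e^{-|t_a-t_b|/2}.
\]
By Schur's test with weight $\sqrt g$, the kernel on the right has norm at most $C\sup_{I\ \rm short}\sum_Ig_a$. This has two consequences. First, as $\|G\|=1/\lambda$, some short block has $\lambda\sum_Ig_a\ge c$. This block has at most $N_0+1$ elements.

Second, $y\mapsto e^{iyn}(\mathsf A+\lambda)^{-1}e^{-iyn}$ extends holomorphically to $|\Imag y|<1/2N_0$ with norm at most $C/\lambda$. By \eqref{dual} the same holds for
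\[
e^{iym}(\mathsf A+\lambda)^{-1}e^{-iym}=\int^\oplus G(x+y)\,dx .
\]
The extension inverts $\int^\oplus(A(x+y)+\lambda)\,dx$. Hence $G$ is holomorphic, with $\|G\|\le C/\lambda$, for $|\Imag x|<1/2N_0$.

2. Let $S_M(x):=\sum_{0\le a<b<M}U_{ab}(x)^2$, a trigonometric polynomial of degree at most $2M$. By Bernstein's inequality $S_M\ge\frac12\max S_M$ on an arc of length $1/2M$. We also have $S_{M+M'}(x)\ge S_M(x+jB)$ for $0\le j\le M'$. With $C_*:=2C_\alpha+1$, \eqref{cover} therefore gives
\begin{equation}\label{bern}
\max S_M\le2\min S_{C_*M}.
\end{equation}
Let $m_M(x):=\lambda\|1_{[0,M)}G(x)1_{[0,M)}\|$. For real $x$ it is at most $\min(1,\lambda\sum_{0\le a<M}g_a)$. From \eqref{green} and \eqref{short},
\begin{align}
\lambda^2S_M(x)&\le C\big(1+\tau_{M-1}(x)\big)^2e^{2\tau_{M-1}(x)},\label{Sup}\\
\lambda^2S_{3M}(x)&\ge4\,m_M(x)\,m_M(x+2MB)\sinh^2\tau_M(x+MB).\label{Slow}
\end{align}

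3. We show that $N_0\le CN$. Let $M':=\lfloor N_0/6C_*\rfloor$. There is an $x$ with $\tau_{N_0-1}(x)<1$, so \eqref{bern} and \eqref{Sup} give $\lambda^2S_{6M'}\le C$ everywhere.

Some piece of length at most $M'$ of the block found in Step 1 has $\lambda\sum g_a\ge c$. By \eqref{short} and \eqref{cover}, every arc of length $C_\alpha/M'$ contains a point where $m_{2M'}\ge c$. The function $\log m_{2M'}$ is subharmonic and at most $C$ for $|\Imag x|<1/2N_0$. A subharmonic function which is bounded above near a fixed segment, and bounded below at one of its points, has integral over the segment bounded below (by the Riesz decomposition). After scaling $x$ by $N_0$ we conclude that the mean of $\log m_{2M'}$ is at least $-C$. Taking logarithms and means in \eqref{Slow}, with $M=2M'$, gives $2M'L(\lambda)\le C$.

4. By Step 1 and Cauchy's estimate, $m_{N_0+1}\ge c$ on an arc of length $c/N_0$. By \eqref{cover} there is an integer $M\in[N_0,CN_0]$ with $m_M\ge c$ everywhere. By Step 3, $\tau_{3C_*M}$ has mean at most $C$, so it is at most $C$ somewhere. Then \eqref{bern} and \eqref{Sup} give $\lambda^2S_{3M}\le C$ everywhere, and \eqref{Slow} gives $\tau_M\le C$. The remaining bound in \eqref{bounds} follows from \eqref{short}.
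\end{proof}

Since $U_{a,a+1}=1$, \eqref{bounds} implies
\begin{equation}\label{res}
\sum_{n\le a<n+M}(g_ag_{a+1})^{-1/2}\le C .
\end{equation}
From now on $\lambda$ and $N$ are determined by $h$ through
\begin{equation}\label{choice}
2h^2=\lambda L(\lambda)^2=\lambda/N^2 .
\end{equation}
By \eqref{bounds}, \eqref{res} and the Cauchy--Schwarz inequality, $N^2\le C/\lambda$. By \eqref{bounds} we also have $\lambda L'\ge cL$, so that $L\le C\lambda^c$. Hence, for small $h$,
\begin{equation}\label{Nh}
h^{-c}\le N\le Ch^{-1/2}.
\end{equation}

\section{Reduction to a two-dimensional space of solutions}\label{s3}

We put $s:=Nx$, $\nu:=n/N$ and $\kappa:=k_2$. By \eqref{choice}, $\cP(k):=1+P(k)/\lambda$ is given by the expression
\[
\cP_\kappa:=-\partial_s^2+(\nu-\kappa/N)^2+\cA(s),\qquad\cA(s):=1+A(s/N)/\lambda\ge1 .
\]
We denote its eigenvalues by $\omega_r(k)$. Let $\psi_\kappa$ be the normalized ground state at $k=(0,\kappa)$. By the Perron--Frobenius theorem it is simple and positive. We write $\psi:=\psi_0$ and $\omega_0:=\omega_1(0)$.

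\subsection{Positive solutions}
Let
\[
\cE(v):=\int\big(\|v'\|^2+\|\nu v\|^2+\langle\cA v,v\rangle\big)\,ds,
\]
where the norms are those of $\ell^2$, and let $\cE_I$ be the integral over $I$. On a unit interval $\sup_I\|v\|^2\le C\cE_I(v)$. If $u>0$ solves $(\cP_0-W(s))u=0$ on an interval containing the support of $v$, the ground state representation reads
\begin{equation}\label{gsr}
\begin{gathered}
\cE(v)-\int W\|v\|^2\,ds=\int\mathfrak d(u;v/u)\,ds,\\
\mathfrak d(u;w):=\sum_n\big(u_n^2|w_n'|^2+\lambda^{-1}u_nu_{n+1}|w_{n+1}-w_n|^2\big).
\end{gathered}
\end{equation}
Let $J:=\{0,\dots,M-1\}$. Let $1_K$ be the indicator of $\{|\nu|\le K\}$, where $K$ is always so large that this set contains $J$. We call $\Omega\subset\R$ \emph{$\delta$-full} if its complement has measure at most $\delta$ in every unit interval. For such sets
\begin{equation}\label{absorb}
\int\|v\|^2\,ds\le C(\delta+K^{-2})\,\cE(v)+\int_\Omega\|1_Kv\|^2\,ds .
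\end{equation}

\begin{lemm}\label{ref}
There is a smooth, positive, $2\pi N$-periodic $\phi:\R\to\ell^2$ such that for all $s$,
\[
\|\phi'\|^2+\|\nu\phi\|^2+\langle\cA\phi,\phi\rangle\le C,\qquad\|1_J\phi\|\ge c,\qquad\sum_{|\nu|\le K}\frac{\lambda}{\phi_n\phi_{n+1}}\le C_K .
\]
In particular, $\omega_0\le C$.
\end{lemm}

\begin{proof}
Let $\gamma_n:=\sqrt{\lambda g_n}$, so that $(\cA^{-1})_{ab}=\gamma_a\gamma_be^{-|t_a-t_b|}$. Fix $s_0$ and put $f:=1_J\gamma(s_0)$ and $\phi(s):=\cA(s)^{-1}f$. Proposition~\ref{apriori} gives $\|\phi'\|\le C$ and $\langle\phi(s_0),f\rangle\asymp1$. Hence, for $|s-s_0|\le c$,
\[
\langle\gamma(s),f\rangle^2\asymp\langle\phi(s),f\rangle=\langle\cA\phi,\phi\rangle\asymp1,
\qquad c\gamma_ne^{-C|\nu|}\le\phi_n\le C\gamma_ne^{-c|\nu|}.
\]
We patch these functions with a periodic partition of unity and use \eqref{bounds} and \eqref{res}.
\end{proof}

For $u>0$ we put $w:=\log(u/\phi)$ and define
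\[
d_u(s):=\mathfrak d(\phi;w),\qquad[u](s):=\exp\Big(\|1_J\phi\|^{-2}\sum_{n\in J}\phi_n^2w_n\Big).
\]
The size $[u]$ is homogeneous and increasing in $u$. By Lemma~\ref{ref} and the Cauchy--Schwarz inequality, $w$ oscillates by at most $C_Kd_u^{1/2}$ on $\{|\nu|\le K\}$. Together with Jensen's inequality this gives
\begin{equation}\label{col}
\Big|\log\frac{u_n}{[u]\phi_n}\Big|\le C_Kd_u^{1/2}\ \ (|\nu|\le K),\qquad|\partial_s\log[u]|\le Cd_u^{1/2},\qquad[u]\le C\langle u,1_J\phi\rangle .
\end{equation}

\begin{lemm}\label{pos}
Let $u>0$ solve $(\cP_0-W)u=0$ on an open interval $I$, where $0\le W\le C$.

\textup{(1)} The integral of $d_u$ over an interval of length at most $1$, at distance at least $\delta$ from $\partial I$, is at most $C_\delta$. Hence, at distance at least $1$ from $\partial I$,
\begin{equation}\label{slope}
\big|\log[u](s)-\log[u](s')\big|\le C_0(1+|s-s'|).
\end{equation}

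\textup{(2)} Suppose that $u=\psi$, or that $I$ is bounded and $u$ vanishes on $\partial I$. If $s_0$ is at distance at least $1$ from $\partial I$, then $\cE_{[s_0-1,s_0+1]}(u)\le C[u](s_0)^2$ and $\|u(s_0)\|\asymp[u](s_0)$.
\end{lemm}

\begin{proof}
Take $v=\chi(s)\phi$ in \eqref{gsr}. The left side is at most $C\int(\chi^2+\chi'^2)$. The integrand on the right is
\[
\sum_n\Big(\phi_n^2(\chi'-\chi w_n')^2+4\lambda^{-1}\chi^2\phi_n\phi_{n+1}\sinh^2\tfrac12(w_{n+1}-w_n)\Big)\ge\tfrac12\chi^2d_u-C\chi'^2 .
\]
This proves (1). For (2) we use the weight
\begin{equation}\label{chi}
\chi(s):=e^{-(C_0+1)|s-s_0|}.
\end{equation}
Pairing the equation with $\chi^2u$ gives $\cE(\chi u)\le C\int\|\chi u\|^2$. By (1) and \eqref{col} we have $\|1_Ku(s)\|\le C_{K,\delta}e^{C_0|s-s_0|}[u](s_0)$ on a $\delta$-full set, where $u$ is extended by zero. We apply \eqref{absorb} with $\delta$ and $1/K$ small and obtain $\cE(\chi u)\le C[u](s_0)^2$.
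\end{proof}

\begin{lemm}\label{hardy}
Let $\cQ(v):=\cE(v)-\omega_0\int\|v\|^2$, and let $\chi$ be given by \eqref{chi}. If $\cE(v)<\infty$ and $v(s_0)=0$, then $\cE(\chi v)\le C\cQ(v)$.
\end{lemm}

\begin{proof}
Let $w:=v/\psi$, so that $\cQ(v)=\int\mathfrak d(\psi;w)$. We bound $w$ along a path of horizontal and vertical segments.

By Lemma~\ref{pos} and \eqref{col}, on an interval $I\ni s$ of length $\ell\le 1$ we have $\|1_J\psi(s)\|\ge c[\psi](s)$ and $\sum_n(\operatorname{osc}_I\psi_n)^2\le C\ell[\psi](s)^2$. Fix $\ell$ so small that $\sum_{n\in J}\min_I\psi_n^2\ge c[\psi](s)^2$. Then for some $n\in J$,
\[
\operatorname{osc}_Iw_n\le C\cQ(v)^{1/2}/[\psi](s).
\]
On a $\delta$-full set $\Omega_\delta$ we have $d_\psi\le C_\delta$ and $\mathfrak d(\psi;w)\le C_\delta\cQ(v)$. There, by \eqref{col} and Lemma~\ref{ref},
\[
\operatorname{osc}_{|\nu|\le K}w(s)\le C_{K,\delta}\,\cQ(v)^{1/2}/[\psi](s).
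\]
We join $s_0$ to $s\in\Omega_\delta$ by intervals of length $\ell$ that overlap by half, and change rows at points of $\Omega_{\ell/4}$. Since $w(s_0)=0$, \eqref{slope} gives
\[
\|1_Kv(s)\|\le C_{K,\delta}(1+|s-s_0|)\,e^{C_0|s-s_0|}\cQ(v)^{1/2},\qquad s\in\Omega_\delta .
\]
Finally $\cE(\chi v)\le2\cQ(v)+C\int\|\chi v\|^2$ by \eqref{gsr}, and \eqref{absorb} absorbs the last term.
\end{proof}

\subsection{Poisson operators}
We first solve the Dirichlet problem with data in $\ell^2$. If $\cP_0u^0=0$, then $\|u^0(s)\|^2$ is convex. By density, the equation $\cP_0u^0=0$ on $[s,s+1]$ with boundary values $f$ and $0$ has a unique solution, and $\|u^0\|\le\|f\|$.

To solve $(\cP_0-\omega_0)u=0$ on a longer interval, with $u(s)=f$ and zero data at the right end, write $u=\eta u^0+v$. Here $\eta$ is a cutoff which equals $1$ near $s$ and vanishes near and beyond $s+1$. The source in the equation for $v$ is a functional bounded by $C\|f\|\cE_{[s,s+1]}(\cdot)^{1/2}$. Lemma~\ref{hardy} therefore gives a unique solution, and
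\begin{equation}\label{step}
\sup_{[s,s+3]}\|u\|^2+\cE_{[s+1,s+2]}(u)\le C\|f\|^2,
\end{equation}
with $C$ independent of the length of the interval. By the maximum principle, $u>0$ inside if $0\ne f\ge0$.

On intervals of length at most $2T$, Lemma~\ref{hardy} gives $\cE\le C_T\cQ$ under Dirichlet conditions. The construction then applies to $\cP_\kappa-\omega$ for complex parameters with $|\omega-\omega_0|+|\kappa|/N<c_T$. The solution is holomorphic in these parameters and bounded by $C_T\|f\|$.

We write $a\otimes b$ for the operator $f\mapsto\langle f,b\rangle a$. The next proposition and its proof are unchanged if left and right are exchanged.

\begin{prop}\label{rankone}
Let $R_{s_0}f:=u(s_0+T)$, where $(\cP_0-\omega_0)u=0$, $u(s_0)=f$ and $u(s_0+2T)=0$. For every $\epsilon>0$ there is $T_\epsilon$ such that for $T\ge T_\epsilon$ and all $s_0$,
\[
\|R_{s_0}-p\,a_{s_0}\otimes b_{s_0}\|\le\epsilon p\quad\text{for some $p$ with}\quad e^{-CT}\le p\le C\,\frac{[\psi](s_0+T)}{[\psi](s_0)} .
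\]
Here $a_{s_0},b_{s_0}\ge0$ have norms at most $C$, and $\langle a_{s_0},b_{s_0+T}\rangle\ge c$. The constants $c,C$ do not depend on $T$ or $\epsilon$.
\end{prop}

\begin{proof}
Take $s_0=0$. For $s\le s'$ let $R(s',s)f$ be the value at $s'$ of the solution with data $f$ at $s$ and $0$ at $2T$. These operators preserve positivity, and $R(s'',s')R(s',s)=R(s'',s)$.

1. Let $0\le s\le s'\le T$, and let $u$ be a positive solution on $(s-1,2T)$, continuous up to $2T$. Let $\mathfrak p$ be either $\|\cdot\|$ or $\langle\cdot,\phi(s')\rangle$. We claim that
\begin{equation}\label{comp}
\mathfrak p\big(R(s',s)f\big)\le C\|f\|\,\mathfrak p(u(s'))/[u](s),\qquad f\ge0 .
\end{equation}
Let $Y<\infty$ be the supremum of $\mathfrak p(R(s',y)f)\,[u](y)/\mathfrak p(u(s'))$ over $y\in[s,s']$ and unit vectors $f\ge0$. For $y\ge s'-2$ this ratio is at most $C$ by \eqref{col}, \eqref{slope} and \eqref{step}. Otherwise let $v:=R(\cdot,y)f$ and choose $y'\in[y+1,y+2]$ at which $d_u$, $d_v$ and $\|\nu v\|$ are at most $C$. By \eqref{col},
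\begin{equation}\label{split}
1_Kv(y')\le C_K[v](y')\,u(y')/[u](y'),\qquad\|(1-1_K)v(y')\|\le C/K .
\end{equation}
We have $[v](y')\le C$ and $R(s',y')u(y')\le u(s')$. Hence $Y\le C_K+CY/K$, and a large $K$ proves \eqref{comp}.

2. The lowest Dirichlet eigenvalue of $\cP_0-\omega_0-t1_{[-3,-2]}(s)$ on $[-3,2T]$ is positive for $t=0$. It is negative for $t=C$, as we see by testing on a cutoff of $\phi$. Choose $t$ so that it vanishes, and let $u_*>0$ be the eigenfunction. Define
\[
\hat u:=\frac{u_*}{[u_*]},\qquad\hat R(s',s):=\frac{[u_*](s)}{[u_*](s')}R(s',s),\qquad\Lambda_s(f):=\langle\hat R(T,s)f,\phi(T)\rangle .
\]
Lemma~\ref{pos} and \eqref{comp} give, for $0\le s\le s'\le T$,
\[
\|\hat u(s)\|\asymp1,\qquad\|\hat R(s',s)\|+\|\Lambda_s\|\le C,\qquad\hat R(s',s)\hat u(s)=\hat u(s'),\qquad\Lambda_s(\hat u(s))\ge c .
\]
For $s\le T-2$ and $f\ge0$ let $v:=R(\cdot,s)f$ and $\beta_s(f):=[v](s+1)$, with $\beta_s(0):=0$. Then
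\begin{equation}\label{beta}
\beta_s(f)\le C\Lambda_s(f),\qquad\|\hat R(s+2,s)f\|\le C_K\beta_s(f)+C\|f\|/K .
\end{equation}
The first bound is \eqref{comp} for the positive solution $v$ and the data $u_*(s+1)$ at $s+1$. The second follows from \eqref{split} with $u=u_*$.

3. Let $f$ be a real unit vector with $\Lambda_0(f)=0$ and $\|\hat R(T,0)f\|\ge\epsilon$. We show that $T\le C_\epsilon$. Put $f_s:=\hat R(s,0)f$. Its positive and negative parts have the same mass $\mathfrak m_s:=\Lambda_s(f_s^\pm)\le C$.

Let $s\le T-2$. Since $\|f_{s+2}\|\ge\epsilon/C$, \eqref{beta} gives $\beta_s(f_s^\pm)\ge c_\epsilon$ for one of the signs, and so $\mathfrak m_s\ge c_\epsilon$. As $\mathfrak m_s\le C\|\hat R(s+2,s)f_s^\pm\|$, \eqref{beta} now gives $\beta_s(f_s^\pm)\ge c_\epsilon$ for both signs.

Choose $y\in[s+1,s+2]$ at which $\|\nu\hat u\|\le C$, and at which $d_v\le C$ for $v=u_*$ and for $v=R(\cdot,s)f_s^\pm$. Fix $K$ so large that $\Lambda_y(1_K\hat u(y))\ge c$. By \eqref{col}, both vectors $\hat R(y,s)f_s^\pm$ dominate $c_\epsilon1_K\hat u(y)$. This common part cancels in their difference, so $\mathfrak m_{s+2}\le\mathfrak m_s-c_\epsilon$. Hence $T\le C_\epsilon$.

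4. Put $a_0:=\hat u(T)$, $\langle\cdot,b_0\rangle:=\Lambda_0/\Lambda_0(\hat u(0))$ and $p:=[u_*](T)/[u_*](0)$. Step 3, applied to $f-\langle f,b_0\rangle\hat u(0)$, gives the approximation. The lower bound for $p$ is \eqref{slope}. The upper bound is \eqref{comp} with $u=\psi$ and $f=\hat u(0)$.

Finally, the solution with data $a_0$ at $T$ and $0$ at $3T$ dominates $u_*/[u_*](T)$ on $[T,2T]$. Its size at $T+1$ is therefore at least $c$. The first bound in \eqref{beta}, for the interval $[T,3T]$, gives $\langle a_0,b_T\rangle\ge c$.
\end{proof}

\subsection{The space of slow solutions}
Let $\|u\|_s$ be the norm of $u$ in $L^2([s-3T,s+3T];\ell^2)$.

\begin{prop}\label{plane}
For small $h$ there is $T\asymp1$, with $q:=2\pi N/T\in\mathbb N$, such that the following holds for complex $|\omega-\omega_0|<c$ and $|\kappa|<cN$. There are a two-dimensional space $V(\omega,\kappa)$ of solutions of $(\cP_\kappa-\omega)u=0$ on $\R$ and isomorphisms $F_j:V\to\C^2$, $j\in\Z$, with these properties.
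\begin{enumerate}
\item $F_j^{-1}$ is holomorphic in $(\omega,\kappa)$ and real for real parameters. $F_j$ maps positive functions to $[0,\infty)^2$, and $F_{j+q}=F_j\cM$.
\item $|F_ju|\asymp\|u\|_s/[\psi](s)$ for $u\in V$ and $|s-jT|\le T$. In particular $|F_{j+1}u|\asymp|F_ju|$.
\item $V$ is the span of all solutions that are generalized eigenvectors of $\cM$ with eigenvalue in an annulus $\mathfrak A\supset\{e^{-cN}\le|\mu|\le e^{cN}\}$. The annulus does not depend on $(\omega,\kappa)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Put $u_j:=u(jT)/[\psi](jT)\in\ell^2$. By the unique solvability of the Dirichlet problem, solutions on $\R$ correspond to sequences satisfying
\begin{equation}\label{block}
u_j-R_j^-u_{j-1}-R_j^+u_{j+1}=0,\qquad j\in\Z .
\end{equation}
Here $R_j^\pm$ are the normalized Poisson operators of $[(j-1)T,(j+1)T]$. Given $\epsilon$, choose $T\in[T_\epsilon,2T_\epsilon]$ with $q\in\mathbb N$, and take $|\omega-\omega_0|+|\kappa|/N$ small depending on $\epsilon$. Proposition~\ref{rankone} and Cauchy's estimate give
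\[
\|R_j^\pm-p_j^\pm a_j^\pm\otimes b_j^\pm\|\le2\epsilon p_j^\pm,\qquad c_\epsilon\le p_j^\pm\le C,\qquad\langle a_j^\pm,b_{j\mp1}^\pm\rangle\ge c .
\]
The data $p_j^\pm,a_j^\pm,b_j^\pm$ are $q$-periodic in $j$ and independent of $(\omega,\kappa)$. We define
\[
F_ju:=\big(\langle u_j,b_{j+1}^-\rangle,\ \langle u_{j+1},b_j^+\rangle\big).
\]

2. For a large constant $Z$, define weights by
\[
\varpi_0=\varpi_1=1,\qquad\varpi_{j+1}=Z\varpi_j/p_j^+\ \ (j\ge1),\qquad\varpi_{j-1}=Z\varpi_j/p_j^-\ \ (j\le0).
\]
Let $\mathcal X$ be the space of sequences for which $v_j:=u_j/\varpi_j$ is square summable. We claim that the map $\mathcal X\to\mathcal X\oplus\C^2$ given by the left side of \eqref{block} and by $F_0$ is invertible.

Up to an operator of norm $C(Z\epsilon+Z^{-1})$, the equations with $j\ge1$ are
\[
v_j-Zy_{j+1}a_j^+=f_j,\qquad y_j:=\langle v_j,b_{j-1}^+\rangle .
\]
Here $y_1$ is a component of $F_0u$. The term $p_1^-\langle v_0,b_1^-\rangle a_1^-$ is determined by the other component and has been included in $f_1$. Pairing with $b_{j-1}^+$ gives
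\[
Zy_{j+1}=\big(y_j-\langle f_j,b_{j-1}^+\rangle\big)/\langle a_j^+,b_{j-1}^+\rangle .
\]
For large $Z$ this recursion is a contraction. The system therefore has a unique solution, and $\|v\|\le C(\|f\|+|y_1|)$ with $C$ independent of $Z$ and $\epsilon$. The equations with $j\le0$ are treated in the same way. Choosing first $Z$ and then $\epsilon$ proves the claim.

3. Let $V$ be the space of solutions in $\mathcal X$. By Step 2, $F_0$ is an isomorphism on $V$ with a bounded holomorphic inverse. Centering the weights at $j,j+1$ does not change the set $\mathcal X$, so the same holds for every $F_j$, and $\cM V=V$. This gives (1) and the bound for $\|u\|_s$ in (2). The opposite bound in (2) is the interior energy estimate.

A generalized eigenvector of $\cM$ lies in $\mathcal X$ if and only if its eigenvalue satisfies
\[
\prod_{j=1}^q(p_j^-/Z)<|\mu|<\prod_{j=1}^q(Z/p_j^+).
\]
As $Z\ge2p_j^\pm$ and $q\asymp N$, this gives (3).
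\end{proof}

By (3) we have $\cT V(\omega,\kappa)=V(\omega,\kappa+1)$. We use this to define $V$ for all real $\kappa$.

\section{Asymptotics and topology of the lowest bands}\label{s4}

\subsection{The discriminant}
We first check that Proposition~\ref{plane} applies to every fixed band.

\begin{lemm}\label{low}
For each $r$, $\omega_r(k)-\omega_0\to0$ as $h\to0$, uniformly in $k\in\R^2$.
\end{lemm}

\begin{proof}
For bounded $k$ we have $\pm(\cP(k)-\cP(0))\le\mathcal O(1/N)\,\cP(0)$ in the basis $e_{m,n}$. So it suffices to treat $k=0$. For the same reason, each vector $e^{imx}\cT^n\psi$ has energy $\omega_0+o(1)$ for $\cP(0)$.

If $\omega_r(0)-\omega_0\ge\delta$ along a sequence, these vectors lie within $o(1)$ of a space of dimension $r-1$. A subsequential limit of their Gram matrix then has finite nonzero rank. The maps $e^{ix}$ and $\cT$ permute the vectors up to phases. They therefore induce unitary operators on a finite-dimensional space with $\cT e^{ix}=e^{iB}e^{ix}\cT$. Taking determinants contradicts $\alpha\notin\mathbb Q$.
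\end{proof}

For real $\kappa$ the function $k_1\mapsto\omega_1(k_1,\kappa)$ is even. It is not constant, since $\dim V=2$. So $\cM|_V$ has two non-real eigenvalues $e^{\pm2\pi ik_1}$ on an open set of real parameters, and by analyticity $\det\cM|_V\equiv1$. Let $\Delta(\omega,\kappa):=\tr\cM|_V$. Then $|\Delta|\le e^{CN}$ and, after decreasing $c$,
\begin{equation}\label{fermi}
\omega\in\Spec\cP(k)\iff\Delta(\omega,k_2)=2\cos2\pi k_1,\qquad k\in\C^2,\ |k_j|<cN .
\end{equation}
The function $\Delta$ is $1$-periodic in $\kappa$. It is even because of the symmetry $u_n(x)\mapsto u_{-n}(-x)$. Hence $\Delta(\omega,\kappa)=\Phi_\omega(2\cos2\pi\kappa)$, with $\Phi_\omega$ holomorphic for $|z|<e^{cN}$.

\begin{prop}\label{chambers}
Let $k\in\R^2$, $\omega=\omega_r(k)$ and $z_j:=2\cos2\pi k_j$. For small $h$,
\[
\Phi_\omega(z)-z_1=-(z-z_2)\big(1+\mathcal O(e^{-cN})\big),\qquad|z|\le e^{cN}.
\]
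\end{prop}

\begin{proof}
Write $\Phi=\Phi_\omega$. By \eqref{dual} and \eqref{fermi}, $\Phi(\Phi(z))=z$ whenever $|z|$ and $|\Phi(z)|$ are less than $e^{cN}$. Thus $\Phi$ exchanges $z_1$ and $z_2$, we have $\Phi'(z_1)\Phi'(z_2)=1$, and $z_2$ is the only zero of $\Phi-z_1$.

Suppose that $|\Phi'(z_2)|\ge\frac12$. The function
\[
\frac{\Phi(z)-z_1}{\Phi'(z_2)(z-z_2)}
\]
has no zeros, equals $1$ at $z_2$, and is bounded by $e^{CN}$. By the Borel--Carath\'eodory inequality for its logarithm, it is $1+\mathcal O(e^{-cN/4})$ for $|z|\le e^{cN/2}$. Hence $\Phi'(z_1)$ and $\Phi'(z_2)$ are exponentially close to the same number $\pm1$. If $|\Phi'(z_2)|<\frac12$, we exchange the roles of $z_1$ and $z_2$ and reach the same conclusion, so this case does not occur.

It remains to exclude the sign $+$. In that case $\Phi$ increases on $[-3,3]$, so $z_1=z_2$, and the involution $\Phi$ is the identity. Then $\omega\in\Spec\cP(t,t)$ for all real $t$, and by analytic Fredholm theory for all $t\in\C$. This is ruled out by the argument of Thomas \cite{Th73}. For $t=\frac14+iy$ we have $|\Imag((m-t)^2+(n-t)^2)|\ge|y|$, while $\mathsf A$ is bounded, so $\cP(t,t)-\omega$ is invertible for large $y$.
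\end{proof}

\subsection{Growth of the transfer matrices}
Let $\omega=\omega(h)$ lie in the $r$th band, or so close to it that the next two statements persist by continuity. By Proposition~\ref{chambers},
\begin{equation}\label{mult}
\Phi_\omega'<0\ \text{ on }[-2,2],\qquad\log|\mu(\kappa)|=2\pi|\Imag\kappa|+\mathcal O(1)\ \text{ for }|\kappa|\le c_0N .
\end{equation}
Here $\mu(\kappa)$ is an eigenvalue of $\cM|_V$ of largest modulus and $c_0>0$ is a small constant. We normalize the transfer matrices by
\[
\hat F_j(\kappa):=F_jF_0^{-1}\big/\sqrt{\det(F_jF_0^{-1})}.
\]

\begin{prop}\label{type}
If $h\to0$ and $jT/N\to\xi\in\R$, then
\[
N^{-1}\log\|\hat F_j(Nz)\|\longrightarrow|\xi|\,|\Imag z|\qquad\text{in }L^1(\{|z|<c_0\}).
\]
\end{prop}

\begin{proof}
1. Let
\[
D_h(x,x';z):=\frac1{2N}\log\frac{\max_u\|u\|_{Nx'}/\|u\|_{Nx}}{\min_u\|u\|_{Nx'}/\|u\|_{Nx}},\qquad 0\ne u\in V(\omega,Nz).
\]
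This is a pseudometric in $x,x'$. By Proposition~\ref{plane}, $D_h\le C|x-x'|+C/N$. Up to $\mathcal O(1/N)$, $D_h$ equals $N^{-1}\log\|\hat F_{j'}\hat F_j^{-1}\|$, where $jT$ and $j'T$ are the points of $T\Z$ nearest to $Nx$ and $Nx'$. The latter function is subharmonic in $z$.

By the compactness of bounded families of subharmonic functions \cite[Theorem~4.1.9]{Ho90}, every sequence has a subsequence along which $D_h\to D$ in $L^1$, and for almost every $z$, for all rational $x,x'$. The bound on $D_h$ extends this to all $x,x'$, and $D$ is Lipschitz in these variables. It suffices to show that $D(x,x';z)=|x-x'||\Imag z|$.

2. The symmetries $\cM$ and $\cT$ give
\[
D_h(x+2\pi,x'+2\pi;z)=D_h(x,x';z),\qquad D_h(x+B,x'+B;z)=D_h(x,x';z+1/N).
\]
The shift $1/N$ disappears in the $L^1$ limit. Since $\alpha$ is irrational, for almost every $z$ we have $D(x,x';z)=\varphi(|x-x'|)$, with $\varphi$ Lipschitz and subadditive.

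In the frame $F_0$ we have $|\mu|^l\le\|\cM^l\|\le Cl\|\cM\||\mu|^l$ for $l\ge1$. By \eqref{mult}, $\varphi(2\pi l)=2\pi l|\Imag z|+\mathcal O(1)$. Hence $\varphi(\xi)/\xi\to|\Imag z|$ as $\xi\to\infty$, and subadditivity gives $\varphi(\xi)\ge\xi|\Imag z|$.

3. Hermitian norms on $\C^2$ modulo scalars form hyperbolic $3$-space, and $ND_h$ is a fixed multiple of the distance there. Hyperbolic space satisfies Gromov's four-point inequality up to an additive constant \cite[Chapter~III.H]{BH99}, so $D$ satisfies it exactly. For the points $0,t,lt,(l+1)t$ it reads
\[
2\varphi(lt)\le\max\big\{2\varphi(t),\ \varphi((l-1)t)+\varphi((l+1)t)\big\}.
\]
Thus the sequence $\max\{\varphi(lt),\varphi(t)\}$, $l\ge1$, is convex. Its asymptotic slope is $t|\Imag z|$, so $\varphi(lt)\le\varphi(t)+lt|\Imag z|$. Taking $t=\xi/l$ and $l\to\infty$ gives $\varphi(\xi)\le\xi|\Imag z|$.
\end{proof}

\subsection{The rotation number}
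The Wronskian $\mathsf W(u,v):=\sum_n(u_n'v_n-u_nv_n')$ of two solutions is constant in $s$. It is invariant under $\cM$ and $\cT$.

\begin{lemm}
$\mathsf W$ is nondegenerate on $V$.
\end{lemm}

\begin{proof}
Otherwise $\mathsf W$ vanishes on $V$. Let $\mu$ be an eigenvalue of $\cM|_V$ and let $u\in V$. Choose a function $w_0$, locally in the domain of $\cP_\kappa$, with $(\cM-\mu)w_0=u$. Then $f:=(\cP_\kappa-\omega)w_0$ satisfies $\cM f=\mu f$.

Every solution $v$ with $\cM v=\mu^{-1}v$ lies in $V$. By Green's formula, the integral of $\sum_nf_nv_n$ over a period is $-\mu^{-1}\mathsf W(u,v)=0$. The Fredholm alternative gives $f=(\cP_\kappa-\omega)w_1$ with $\cM w_1=\mu w_1$. Now $w:=w_0-w_1$ is a solution with $(\cM-\mu)w=u$, so $w\in V$ by Proposition~\ref{plane}(3). Thus $\cM-\mu$ maps $V$ onto itself, which is absurd.
\end{proof}

For real parameters we orient the plane $V_\R$ of real elements of $V$ by $\mathsf W$. Let $|\omega-\omega_0|$ be at most a small constant. We have $\psi_\kappa\in V(\omega_1(0,\kappa),\kappa)$. By Cauchy's estimate for $F_j^{-1}$, the projection $\tilde\psi$ of $\psi_\kappa$ onto $V(\omega,\kappa)$, orthogonal for $\|\cdot\|_{Nx}$, differs from $\psi_\kappa$ by a small relative error. In particular $\tilde\psi\ne0$. For $|Nx-jT|\le T$ and $|\kappa|\le c_0N$, the vector $F_j\tilde\psi$ stays in the half-plane $\{y_1+y_2>0\}$.

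Let $\zeta_{x,\kappa}:(V_\R,\|\cdot\|_{Nx})\to\C$ be the orientation-preserving isometry with $\zeta_{x,\kappa}(\tilde\psi)>0$. It is continuous in $(\omega,x,\kappa)$, and
\begin{equation}\label{equiv}
\zeta_{x,\kappa}\,\cM=\zeta_{x+2\pi,\kappa},\qquad\zeta_{x,\kappa+1}\,\cT=\zeta_{x+B,\kappa}.
\end{equation}
Because $F_j\tilde\psi$ stays in a half-plane, we also have the following property.
\begin{itemize}
\item[$(*)$] Along any path of $(x,\kappa,u)$ with $0\ne u\in V_\R$, $|Nx-jT|\le T$ and $|\kappa|\le c_0N$, the increment of $\arg\zeta_{x,\kappa}(u)$ differs by $\mathcal O(1)$ from the angle through which $F_ju$ turns, measured in the orientation given by $\mathsf W$.
\end{itemize}

Let $\rho(\omega,\kappa)$ be the rotation number, in full turns, of the path $[0,2\pi]\ni x\mapsto\zeta_{x,\kappa}\zeta_{0,\kappa}^{-1}$ in $GL^+(2,\R)$. It is continuous, and it vanishes at the bottom $\omega=\omega_1(0,\kappa)$ of the spectrum. If $|\Delta|\ge2$, then $\rho\in\frac12\Z$, and $2\pi\rho$ is the increment of $\arg\zeta_{x,\kappa}(u)$ over a period for any real eigenvector $u$ of $\cM$.

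If $|\Delta|<2$, we extend $\zeta$ complex linearly. The difference $|\zeta(u)|^2-|\zeta(\bar u)|^2$ has the sign of the current $\Imag\langle u',u\rangle$. For the eigenvector $u$ with positive current, $\zeta_{x,\kappa}(u)$ therefore never vanishes. Its argument increases by $2\pi\rho$ over a period, and $\cM u=e^{2\pi i\rho}u$. By the Feynman--Hellmann formula, $\partial\omega/\partial\rho$ is a positive multiple of the current.

Thus $\rho$ is nondecreasing in $\omega$, and strictly increasing where $|\Delta|<2$. As for Hill's equation, \eqref{fermi} now gives
\begin{equation}\label{bands}
\rho\big(\omega_r(k_1,\kappa),\kappa\big)=|k_1|\qquad\text{for }\tfrac{r-1}2\le|k_1|\le\tfrac r2 .
\end{equation}

\subsection{Opening of the gaps and the Chern numbers}

\begin{proof}[Proof of the Theorem]
1. Fix $r$, and put $\sigma:=(-1)^r$ and $k^*:=(\frac r2,\frac r2)$. We distinguish two cases.

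\emph{Open case:} $\omega_r(k^*)<\omega_{r+1}(k^*)$. We take $\omega$ slightly above $\omega_r(k^*)$, so that \eqref{mult} holds and $\sigma\Delta(\omega,\frac r2)>2$. Since $\Phi_\omega$ decreases, $\sigma\Delta(\omega,\kappa)$ is smallest at $\kappa=\frac r2$. Hence $\sigma\Delta>2$ and $\rho=\frac r2$ for all real $\kappa$, and \eqref{gap} holds. We put $\cN:=\cM-\sigma$ and $\iota:=0$.

\emph{Closed case:} $\omega:=\omega_r(k^*)=\omega_{r+1}(k^*)$. Then $\cM=\sigma$ on $V(\omega,\kappa)$ for $\kappa\in\frac r2+\Z$. So
\[
\cN:=\frac{\cM-\sigma}{\sin\pi(\kappa-\frac r2)}
\]
is holomorphic, and we put $\iota:=1$. Proposition~\ref{chambers} gives $\sigma\Delta-2=(4+o(1))\sin^2\pi(\kappa-\frac r2)$ for real $\kappa$. Again $\rho=\frac r2$.

We have $\det(\cM-\sigma)=2-\sigma\Delta$, so in both cases $\det\cN<0$ for all real $\kappa$. Let $u_\pm(\kappa)$ be continuous real eigenvectors for the positive and the negative eigenvalue of $\cN$. Let $\theta(x,\kappa)$ be a continuous argument of $\zeta_{x,\kappa}(u_+(\kappa))$. As $u_+$ is an eigenvector of $\cM$,
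\begin{equation}\label{thx}
\theta(x+2\pi,\kappa)=\theta(x,\kappa)+\pi r .
\end{equation}

2. In the open case $\cT$ maps $u_+(\kappa)$ to a real multiple of $u_+(\kappa+1)$. By \eqref{equiv},
\begin{equation}\label{label}
\theta(x,\kappa+1)=\theta(x+B,\kappa)-\pi\mathsf n\qquad\text{for some }\mathsf n\in\Z .
\end{equation}
In the closed case $\cT\cN(\kappa)=-\cN(\kappa+1)\cT$, so $\cT u_\pm(\kappa)=\gamma_\pm(\kappa)u_\mp(\kappa+1)$ with $\gamma_\pm$ real, continuous and nonzero. Since $\cT$ preserves orientation, $\gamma_+\gamma_-<0$. Thus $\cT^2u_+(\kappa)$ is a negative multiple of $u_+(\kappa+2)$. In both cases
\begin{equation}\label{thk}
\theta(x,\kappa+2)=\theta(x+2B,\kappa)-2\pi\mathsf n,\qquad\mathsf n\in\tfrac\iota2+\Z .
\end{equation}

Choose even integers $X=X(h)$ with $X/N\to c_0/2$ and $\operatorname{dist}(X\alpha,\Z)\to0$. By $(*)$, $\theta$ changes by $o(N)$ when $x$ changes by $o(1)$. Hence \eqref{thx} and \eqref{thk} give, uniformly in $x$,
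\begin{equation}\label{turn}
\theta(x,X)-\theta(x,0)=\Theta+o(N),\qquad\Theta:=\pi X(r\alpha-\mathsf n).
\end{equation}

3. Fix $\xi\in(\pi,2\pi)$ and choose $j=j(h)$ with $jT/N\to-\xi$. We count the zeros in $[0,X]$ of the entries of
\[
\Psi(\kappa):=\hat F_{j+q}-\sigma\hat F_j=F_j(\cM-\sigma)F_0^{-1}\big/\sqrt{\det(F_jF_0^{-1})}.
\]
Let $\kappa$ run from $0$ to $X$. By $(*)$ and \eqref{turn}, both $F_0u_+$ and $F_ju_+$ turn through the angle $\Theta+o(N)$. A fixed vector $0\ne y\in\R^2$ therefore turns through $-\Theta+o(N)$ relative to $F_0u_+$. The real invertible matrix $F_j\cN F_0^{-1}$ maps $F_0u_+$ to a positive multiple of $F_ju_+$ and reverses orientation. So the image of $y$ turns through $\Theta+o(N)$ relative to $F_ju_+$, and through $2\Theta+o(N)$ in total. Each of its coordinates vanishes at least $2|\Theta|/\pi-o(N)$ times.

In the closed case the factor $\sin\pi(\kappa-\frac r2)$ contributes at least $X$ more zeros. Counted with multiplicity, every entry of $\Psi$ thus has at least
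\begin{equation}\label{many}
\big(2|r\alpha-\mathsf n|+\iota\big)X-o(N)
\end{equation}
zeros in $[0,X]$.

4. We have $(j+q)T/N\to2\pi-\xi<\xi$. By Proposition~\ref{type}, along a subsequence of any given sequence $h\to0$,
\[
N^{-1}\log\|\Psi(Nz)\|\to\xi|\Imag z|\qquad\text{for almost every }|z|<c_0 .
\]
Pass to a further subsequence along which, for each entry $f$ of $\Psi$, the functions $N^{-1}\log|f(Nz)|$ converge in $L^1_{\rm loc}$ to a subharmonic function or locally uniformly to $-\infty$ \cite[Theorem~4.1.9]{Ho90}. The four limits are at most $\xi|\Imag z|$, and their maximum equals it almost everywhere. By the maximum principle one of them equals $\xi\Imag z$ on the whole upper half-disc. Since $|f(\bar\kappa)|=|f(\kappa)|$, it equals $\xi|\Imag z|$ on the disc.

The Riesz measure of this function is $\xi/\pi$ times Lebesgue measure on the real axis. The corresponding entry therefore has at most $\xi X/\pi+o(N)$ zeros in $[0,X]$. We compare with \eqref{many} and let $\xi\downarrow\pi$. This gives
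\begin{equation}\label{key}
2|r\alpha-\mathsf n|+\iota\le1+o(1),\qquad h\to0 .
\end{equation}

The number $r\alpha$ has positive distance from $\frac12+\Z$. So for small $h$ the closed case contradicts \eqref{key}, which proves \eqref{gap}. In the open case \eqref{key} forces the integer in \eqref{label} to be $\mathsf n_r:=\lfloor r\alpha\rceil$.

5. Take $h$ so small that the first $r$ gaps are open. Relation \eqref{label} extends by continuity in $\omega$ to the real Bloch functions at the two edges of each of these gaps. It holds with $\mathsf n_0:=0$ for $\psi_\kappa$.

On the strip $-\frac r2\le k_1\le-\frac{r-1}2$ let $u_k$ be a normalized Bloch function of the $r$th band. By \eqref{bands}, $\zeta_{x,k_2}(u_k)$ does not vanish, and $\arg\zeta_{x,k_2}(u_k)+k_1x$ is periodic in $x$. We fix the phase of $u_k$ by requiring that the mean of this function be $-Bk_1k_2$ modulo $2\pi$. Then $u_k$ is continuous in $k$, and $\cT u_k=u_{k+(0,1)}$ by \eqref{equiv}. Hence $e^{i\pi k_2}u_k$ trivializes the Bloch bundle over one half of the Brillouin torus, and $e^{i\pi k_2}\overline{u_{(-k_1,k_2)}}$ trivializes it over the other half.

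On the line $k_1=-\frac r2$ the function $u_k$ is $e^{i\beta}$ times a continuous real Bloch function with angle $\theta$, where
\[
\beta(k_2)=\tfrac r2Bk_2-\frac1{2\pi}\int_0^{2\pi}\big(\theta(x,k_2)-\tfrac r2x\big)\,dx .
\]
By \eqref{thx} and \eqref{label}, $\beta(k_2+1)-\beta(k_2)=\pi\mathsf n_r$. So the transition function $e^{2i\beta}$ has degree $\mathsf n_r$. In the same way it has degree $\mathsf n_{r-1}$ on the line $k_1=-\frac{r-1}2$. Stokes' theorem gives $\mathsf c_r=\mathsf n_r-\mathsf n_{r-1}$, which proves \eqref{chern}.

6. Put $\mathsf D_h(E):=\Phi_\omega(0)$, where $\omega=1+(2E+e_B)/\lambda$. The first statement in \eqref{shape} follows from Proposition~\ref{chambers} and \eqref{Nh}. For fixed $\kappa$, $\Delta$ runs between $-2$ and $2$ across a band, while $|\partial_\omega\Delta|\le e^{CN}$ by Cauchy's estimate. The width of the $r$th band of $H$ is therefore at least $\lambda e^{-CN}$. With \eqref{choice} and \eqref{Nh} this gives the second statement.

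7. It remains to treat almost every $\alpha$. The proof of Proposition~\ref{apriori} uses \eqref{cover} only for $M\in[N_0/C,CN_0]$, with $C$ depending only on $C_\alpha$. The proofs of \eqref{gap} and \eqref{chern} use only the conclusion of that proposition for the given $\lambda$, and the irrationality of $\alpha$.

By the ergodicity of the Gauss map, the continued fraction of almost every $\alpha$ contains arbitrarily long strings of ones. For $M$ between the denominators at the two ends of such a string, \eqref{cover} holds with an absolute constant. Let $Q$ be the denominator at the middle of the string. The function $\min_x\tau_Q$ is continuous in $\lambda$, is at most $QL(\lambda)$, and is at least $Q\operatorname{arsinh}(\lambda/2)$. So it equals $1$ for some $\lambda$, and then $N_0=Q$. As the strings get longer these values of $\lambda$ tend to $0$, and \eqref{choice} defines the required sequence of values of $h$.
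\end{proof}

\end{document}
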